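\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\GL{{\rm GL}}
\def\GSpin{{\rm GSpin}}
\def\U{{\rm U}}
\def\Sym{{\rm Sym}}
\def\As{{\rm As}}
\def\Ind{{\rm Ind}}
\def\sgn{{\rm sgn}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\autc{{\rm Aut}({\mathbb C})}
\def\wt{{\sf w}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Arithmeticity for Shalika periods without functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a number field with ad\`ele ring $\A$, and let $\Pi$ be a cuspidal automorphic representation of $\GL_{2n}(\A)$ with central character $\omega_\Pi$. Fix a nontrivial character $\psi$ of $F\backslash\A$ and a Hecke character $\eta$ with $\eta^n=\omega_\Pi$. One says that $\Pi$ has an $(\eta,\psi)$-Shalika model if the period
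\begin{equation}\label{eqn:period}
\int_{\A^\times\GL_n(F)\backslash\GL_n(\A)}\int_{{\rm M}_n(F)\backslash{\rm M}_n(\A)}
\varphi\begin{pmatrix}h&hX\\0&h\end{pmatrix}\eta(\det h)^{-1}\psi({\rm tr}\,X)^{-1}\,dX\,dh
\end{equation}
is nonzero for some $\varphi\in\Pi$. When $\Pi$ is cohomological, it has a cuspidal conjugate ${}^\sigma\Pi$ for each $\sigma\in\autc$. The result which motivated Gan and Raghuram's study of arithmeticity of periods is the following \cite[Theorem 5.3]{GR}: {\it if $F$ is totally real and the cohomological representation $\Pi$ has an $(\eta,\psi)$-Shalika model, then ${}^\sigma\Pi$ has a $({}^\sigma\eta,\psi)$-Shalika model.} The purpose of this article is to give a short proof of this theorem which uses no case of Langlands functoriality. The proof needs only one real place of $F$.

\vskip 5pt

By a theorem of Jacquet and Shalika, the period is nonzero exactly when the twisted exterior square $L$-function has a pole at $s=1$. It is easy to see that for ${}^\sigma\Pi$ either the exterior or the symmetric square has a pole, and the difficulty is to decide which. The proof in \cite{GR}, also given in Gan's appendix to \cite{GrR}, descends the representations to generic cuspidal representations of general spin groups (Hundley--Sayag \cite{HS}). It then uses the compatibility of the transfer of Asgari--Shahidi \cite{AS1,AS2} with archimedean parameters. Patrikis \cite{P} takes the same route to a related parity theorem. For $\eta=1$, Clozel and Kret \cite[Proposition 1.1]{CK} settle the question by means of Arthur's endoscopic classification.

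\vskip 5pt

We replace the descent and the transfer by a positivity argument. A pole of the $L$-function is a pole of an intertwining operator, and the residue is positive semi-definite. So at a real place the eigenvalues of the operator on the lowest $K$-types all have the same sign. These eigenvalues do not vanish as $s$ moves to $0$, and hence the normalized local operator at $s=0$ is a scalar. This forces a pole of the local $L$-factor at $s=0$, which is a parity condition visibly preserved by $\autc$. The inputs which take the place of \cite{AS1,AS2,HS} are classical facts about intertwining operators and lowest $K$-types on reductive groups, and they are stated in Section~\ref{sec:operators}. No converse theorem or trace formula is involved, and the general spin groups enter only through their root data.

\vskip 5pt

The idea of deforming the residue to $s=0$ is due to Lapid and Rallis \cite{LR}, who used it to prove the nonnegativity of central $L$-values. Their Lemma~3 shows that the operator at $s=0$ is scalar in the untwisted case. It holds over every local field and rests on a detailed study of reducibility for classical groups. We need an arbitrary twist $\eta$, but only one tempered archimedean component, and we prove this case directly. Following the sign of a Hermitian form on lowest $K$-types is also a standard technique; see Vogan \cite{V84}. Our contribution is to show that these ideas suffice for arithmeticity.

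\vskip 5pt

Sections~\ref{sec:prelim} and \ref{sec:operators} recall known results. The positivity argument is in Section~\ref{sec:poles}, and the main result, Theorem~\ref{thm:main}, is deduced in Section~\ref{sec:shalika}. Section~\ref{sec:asai} is a complement, in which the same argument gives the companion theorem \cite[Theorem 6.3]{GR} for a quadratic extension, without descent to unitary groups.

\section{Preliminaries on $\GL_N$}\label{sec:prelim}

\subsection{Cohomological representations}

We need the following results of Clozel \cite[Th\'eor\`eme 3.13, Lemmes 3.14 and 4.9]{C}.

\begin{thm}[Clozel]\label{thm:clozel}
Let $\Pi$ be a cohomological cuspidal representation of $\GL_N(\A)$.
\begin{enumerate}
\item[(i)] For $\sigma\in\autc$, the module $\Pi_f\otimes_{\C,\sigma}\C$ is the finite part of a cohomological cuspidal representation ${}^\sigma\Pi$.
\item[(ii)] There is an integer $\wt$, the weight of $\Pi$, such that $\Pi^\circ=\Pi\otimes|\det|^{\wt/2}$ is unitary. At an archimedean place $v$, the representation $\Pi^\circ_v$ is tempered. Its parameter restricts to $\C^\times$ as $\bigoplus_{i=1}^N(z/|z|)^{\ell_i}$, for distinct integers $\ell_i\equiv\wt+N-1\pmod 2$.
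\end{enumerate}
\end{thm}

For $\ell\neq0$, let $\rho_\ell$ be the irreducible two-dimensional representation of $W_\R$ induced from $(z/|z|)^\ell$. Suppose that $v$ is real and $N=2n$. Then the set of the $\ell_i$ is stable under negation and has even cardinality, so it does not contain $0$. The parameter of $\Pi_v^\circ$ is therefore
\begin{equation}\label{eqn:parameter}
\phi_v=\rho_{\ell_1}\oplus\cdots\oplus\rho_{\ell_n},\qquad \ell_1>\cdots>\ell_n>0,\qquad \ell_i\equiv\wt+1\pmod 2.
\end{equation}
The central character $\omega_\Pi$ is an algebraic Hecke character. Over a field with a real place, such a character is a character of finite order times a power of the norm \cite{Weil}. In that case $\omega_\Pi|\cdot|^{n\wt}$ has finite order.

\subsection{The exterior and symmetric squares}

Throughout, $S$ is a finite set of places containing the archimedean places and those where some datum is ramified. For a cuspidal $\Pi$ and a Hecke character $\eta$, we have
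\begin{equation}\label{eqn:factor}
L^S(s,\Pi\times\Pi\otimes\eta^{-1})=L^S(s,\Pi,\wedge^2\otimes\eta^{-1})\,L^S(s,\Pi,\Sym^2\otimes\eta^{-1}).
\end{equation}

\begin{thm}[Jacquet--Shalika, Shahidi]\label{thm:js}
Let $\Pi$ be a unitary cuspidal representation of $\GL_{2n}(\A)$, and let $\eta$ be unitary.
\begin{enumerate}
\item[(i)] The left side of {\rm(\ref{eqn:factor})} has a pole at $s=1$ if and only if $\Pi\cong\Pi^\vee\otimes\eta$.
\item[(ii)] Neither factor on the right side vanishes at $s=1$.
\item[(iii)] If $\eta^n=\omega_\Pi$, then $\Pi$ has an $(\eta,\psi)$-Shalika model if and only if $L^S(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$.
\end{enumerate}
\end{thm}

See \cite{JS81}, \cite{S97} and \cite[\S8, Theorem 1]{JS90}, respectively. The unramified factors are finite and nonzero at $s=1$ by \cite{JS81}, so the choice of $S$ does not matter. Replacing $(\Pi,\eta)$ by $(\Pi\otimes|\det|^t,\eta|\cdot|^{2t})$ changes neither the period (\ref{eqn:period}) nor the functions in (\ref{eqn:factor}). Thus the theorem applies to these twisted pairs as well.

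\section{Preliminaries on intertwining operators}\label{sec:operators}

Let $N=2n$. Let $\Pi$ be a unitary cuspidal representation of $\GL_N(\A)$ and $\eta$ a unitary Hecke character with $\Pi\cong\Pi^\vee\otimes\eta$. Let $r$ be $\wedge^2$ or $\Sym^2$.

\subsection{The groups}

If $r=\wedge^2$, let $G=\GSpin_{2N}$ be the split group with dual group ${\rm GSO}_{2N}(\C)$. If $r=\Sym^2$, let $G=\GSpin_{2N+1}$ be the split group with dual group ${\rm GSp}_{2N}(\C)$. The Siegel parabolic subgroup of the dual group has Levi factor
$$
\{{\rm diag}(g,\,t\cdot{}^{\sf T}\!g^{-1})\}\ \cong\ \GL_N(\C)\times\C^\times.
$$
The Lie algebra of its unipotent radical consists of the alternating, respectively symmetric, matrices $X$. The Levi factor acts by $X\mapsto t^{-1}gX\,{}^{\sf T}\!g$, that is, by $t^{-1}r(g)$.

Let $P=MU$ be the corresponding parabolic subgroup of $G$, so that $M\cong\GL_N\times\GL_1$, and put $\tau=\Pi\boxtimes\eta$. As $N$ is even, the dual group contains an element exchanging the two blocks. Hence some $w_0\in G(F)$ normalizes $M$ and carries $P$ to its opposite. Its action on the dual Levi factor is $(g,t)\mapsto(t\cdot{}^{\sf T}\!g^{-1},t)$. Comparing Satake parameters gives $w_0\tau\cong(\Pi^\vee\otimes\eta)\boxtimes\eta\cong\tau$. By multiplicity one, $(T\varphi)(m)=\varphi(w_0^{-1}mw_0)$ defines a unitary operator $T=\otimes_uT_u$ on the space of $\tau$. We take each $T_u$ unitary, and fixing the spherical vector for $u\notin S$.

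\subsection{The global operator}

Fix a maximal compact subgroup $K=\prod_uK_u$ of $G(\A)$ in good position relative to $M$. By restriction to $K$, the normalized induced representations
$$
I(s)=\Ind_{P(\A)}^{G(\A)}\bigl(\tau\otimes|\det|^{s/2}\bigr)=\otimes_uI_u(s)
$$
all act on one space, with inner product $(f,f')=\int_K(f(k),f'(k))\,dk$. Write $f_s$ for the extension of $f$ to $G(\A)$. The intertwining operator $M(s)=\otimes_uM_u(s):I(s)\to I(-s)$ is the meromorphic continuation of
$$
(M(s)f)(k)=T\int_{U(\A)}f_s(w_0^{-1}xk)\,dx.
$$
At archimedean places, the continuation holds on smooth vectors and the Laurent coefficients are continuous operators \cite[\S10.1]{W}.

\begin{thm}[Langlands]\label{thm:langlands}
Let $f$ be $K$-finite.
\begin{enumerate}
\item[(i)] The function $(M(s)f,f)$ is real on the real axis. Any pole at a point $s_0>0$ is simple and has positive residue.
\item[(ii)] The function $L^S(s)=L^S(s,\Pi,r\otimes\eta^{-1})$ is meromorphic on $\C$ and holomorphic for $\Re(s)\gg0$. If $f=\otimes_uf_u$, with $f_u$ the spherical unit vector for $u\notin S$, then
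$$
(M(s)f,f)=\frac{L^S(s)}{L^S(s+1)}\prod_{u\in S}(M_u(s)f_u,f_u).
$$
\end{enumerate}
\end{thm}

Part (i) follows from $M(s)^*=M(\bar s)$ and the Maass--Selberg relations: the residue is a positive multiple of the square of the $L^2$-norm of the residual Eisenstein series. See \cite[II.1.8 and IV.3]{MW}, or \cite[\S2]{LR}. Part (ii) comes from the Gindikin--Karpelevich formula \cite{L}.

\subsection{The local operators}

We include the proof of a familiar lemma.

\begin{lemma}\label{lem:cell}
Let $u$ be any place and let $s_1\in\C$.
\begin{enumerate}
\item[(i)] There is a smooth vector $f$ with $f(1)=0$ such that $(M_u(s)f)(1)$ is entire and nonzero at $s_1$.
\item[(ii)] There is a $K_u$-finite vector $f$ such that $(M_u(s)f,f)$ has a pole or a nonzero value at $s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth vector $e\neq0$ in $\tau_u$ and a function $b\in C_c^\infty(U(F_u))$ of integral $1$. Let $f_{s_1}$ be supported in the open cell $Pw_0^{-1}U$, with $f_{s_1}(w_0^{-1}x)=b(x)e$. Then $f(1)=0$. The integral defining $(M_u(s)f)(1)$ runs over a fixed compact set and equals $T_ue$ at $s_1$. This proves (i). If (ii) failed, then by polarization all $K_u$-finite matrix coefficients of $M_u(s)$ would vanish at $s_1$. By density $M_u(s)$ would vanish there, contrary to (i).
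\end{proof}

Now let $v$ be an archimedean place at which $\Pi_v$ is tempered, with parameter $\phi_v$. The factor $L_v(s)=L(s,r(\phi_v)\otimes\eta_v^{-1})$ is finite and nonzero for $\Re(s)>0$. Set
$$
R(s)=\frac{L_v(s+1)}{L_v(s)}\,M_v(s).
$$
The lowest $K_v$-types of $I_v(s)$, in the sense of Vogan, form a nonempty finite set which does not depend on $s$.

\begin{thm}[Arthur, Langlands, Vogan]\label{thm:real}
With these assumptions:
\begin{enumerate}
\item[(i)] $R(s)$ is holomorphic for $\Re(s)\geq0$, and $R(0)$ is a nonzero multiple of a unitary operator.
\item[(ii)] Each lowest $K_v$-type has multiplicity one in $I_v(s)$. For $s>0$ it occurs in the Langlands quotient of $I_v(s)$, which is the image of $R(s)$.
\item[(iii)] Each irreducible summand of the unitary representation $I_v(0)$ contains a lowest $K_v$-type of $I_v(0)$.
\end{enumerate}
\end{thm}

Part (i) is Langlands' normalization for real groups \cite[Theorem 2.1 and \S3]{A}. Parts (ii) and (iii) are cases of Vogan's theorem on a representation induced from an essentially square-integrable one, with real exponent in the closed positive chamber. Its lowest $K_v$-types have multiplicity one, they all occur in the largest completely reducible quotient, and each summand of that quotient contains one of them. See \cite[\S1]{V79} and \cite[\S\S6.5--6.6]{V81}; the Langlands quotient is discussed in \cite[Chapter VII]{K}. The theorem applies to $I_v(s)$ for $s\geq0$ by induction in stages, since an irreducible tempered representation of a general linear group is fully induced from a square-integrable one.

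\section{Global poles and archimedean poles}\label{sec:poles}

We keep the notation of Section~\ref{sec:operators}. The following proposition is our substitute for functoriality.

\begin{prop}\label{prop:key}
Suppose that $L^S(s,\Pi,r\otimes\eta^{-1})$ has a pole at $s=1$. Let $v$ be an archimedean place at which $\Pi_v$ is tempered. Then $r(\phi_v)$ contains the character $\eta_v$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:real}(i) and (ii), $R(s)$ acts on each lowest $K_v$-type $\alpha$ by a scalar $c_\alpha(s)$, which is holomorphic and nonzero at every point of $[0,\infty)$. We first show that $c_\alpha(0)$ does not depend on $\alpha$.

Let $s_0\geq1$ be the largest real pole of $L^S(s)$, so that $L^S(s)/L^S(s+1)$ also has a pole at $s_0$. For $u\in S\setminus\{v\}$, choose $f_u$ by Lemma~\ref{lem:cell}(ii) with $s_1=s_0$. For $u\notin S$, let $f_u$ be the spherical unit vector. Then
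$$
h(s)=\frac{L_v(s)\,L^S(s)}{L_v(s+1)\,L^S(s+1)}\prod_{u\in S\setminus\{v\}}(M_u(s)f_u,f_u)
$$
has a pole at $s_0$. Let $f^\alpha$ be the tensor product of these $f_u$ with a unit vector of type $\alpha$ at $v$. Theorem~\ref{thm:langlands}(ii) gives
$$
(M(s)f^\alpha,f^\alpha)=c_\alpha(s)\,h(s).
$$
This function has a pole at $s_0$, because $c_\alpha(s_0)\neq0$. By Theorem~\ref{thm:langlands}(i), it is real on the real axis, and the pole is simple with positive residue. For two lowest $K_v$-types $\alpha$ and $\beta$, the quotient
$$
\frac{c_\alpha(s)}{c_\beta(s)}=\frac{(M(s)f^\alpha,f^\alpha)}{(M(s)f^\beta,f^\beta)}
$$
is therefore real, continuous and nowhere zero on $[0,s_0]$, and positive at $s_0$. So it is positive at $0$. Its absolute value at $0$ is $1$ by Theorem~\ref{thm:real}(i). Hence all the $c_\alpha(0)$ are equal to one constant $c$.

The kernel of $R(0)-c$ is now a subrepresentation of $I_v(0)$ containing every lowest $K_v$-type. Its orthogonal complement contains none of them, and so is zero by Theorem~\ref{thm:real}(iii). Thus $R(0)=c$ on $K_v$-finite vectors, and by continuity on smooth vectors.

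Finally, take $f$ as in Lemma~\ref{lem:cell}(i), with $u=v$ and $s_1=0$. Then
$$
0=c\,f(1)=(R(0)f)(1)=\lim_{s\to0}\ \frac{L_v(s+1)}{L_v(s)}\,(M_v(s)f)(1).
$$
Both $L_v(s+1)$ and $(M_v(s)f)(1)$ have nonzero limits, so $L_v(s)$ has a pole at $s=0$. The $L$-factor of a unitary representation of $W_{F_v}$ has a pole at $0$ exactly when the representation contains the trivial character. Applying this to $r(\phi_v)\otimes\eta_v^{-1}$ completes the proof.
\end{proof}

\section{Arithmeticity of Shalika periods on $\GL_{2n}$}\label{sec:shalika}

For a cohomological representation, Proposition~\ref{prop:key} reduces the choice between the two poles to a sign.

\begin{prop}\label{prop:sign}
Let $v$ be a real place of $F$. Let $\Pi$ be a cohomological cuspidal representation of $\GL_{2n}(\A)$ of weight $\wt$, and suppose that $\Pi\cong\Pi^\vee\otimes\eta$. Then
\begin{align*}
L^S(s,\Pi,\wedge^2\otimes\eta^{-1})\text{ has a pole at }s=1&\iff\eta_v(-1)=(-1)^{\wt},\\
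L^S(s,\Pi,\Sym^2\otimes\eta^{-1})\text{ has a pole at }s=1&\iff\eta_v(-1)=(-1)^{\wt+1}.
\end{align*}
\end{prop}

\begin{proof}
Since $\eta^{2n}=\omega_\Pi^2$, the character $\eta^\circ=\eta|\cdot|^{\wt}$ has finite order. The unitary pair $(\Pi^\circ,\eta^\circ)$ satisfies the assumptions of Section~\ref{sec:operators} and has the same $L$-functions as $(\Pi,\eta)$. For integers $\ell>\ell'>0$, we have
$$
\wedge^2\rho_\ell=\sgn^{\ell+1},\qquad \Sym^2\rho_\ell=\rho_{2\ell}\oplus\sgn^{\ell},\qquad
\rho_\ell\otimes\rho_{\ell'}=\rho_{\ell+\ell'}\oplus\rho_{\ell-\ell'},
$$
the first two identities holding for every $\ell>0$. By (\ref{eqn:parameter}), the only character contained in $\wedge^2\phi_v$ is thus $\sgn^{\wt}$, and the only one contained in $\Sym^2\phi_v$ is $\sgn^{\wt+1}$. Proposition~\ref{prop:key} gives both implications from left to right. The converses follow, because the two sign conditions exclude each other and, by Theorem~\ref{thm:js}(i), at least one of the two functions has a pole.
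\end{proof}

We can now prove the theorem of Gan and Raghuram.

\begin{thm}[Arithmeticity for Shalika periods]\label{thm:main}
Let $F$ be a number field with a real place, for instance a totally real field. If a cohomological cuspidal representation $\Pi$ of $\GL_{2n}(\A)$ has an $(\eta,\psi)$-Shalika model, then for every $\sigma\in\autc$ the cohomological cuspidal representation ${}^\sigma\Pi$ has a $({}^\sigma\eta,\psi)$-Shalika model.
\end{thm}

\begin{proof}
Let $v$ be a real place and $\wt$ the weight of $\Pi$. From $\eta^n=\omega_\Pi$ we get $\eta=\eta^\circ|\cdot|^{-\wt}$ with $\eta^\circ$ of finite order. By Theorem~\ref{thm:js}, the function $L^S(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$, and $\Pi\cong\Pi^\vee\otimes\eta$. Proposition~\ref{prop:sign} gives $\eta_v(-1)=(-1)^{\wt}$.

The norm is rational on finite id\`eles, so ${}^\sigma\eta=(\sigma\circ\eta^\circ)|\cdot|^{-\wt}$. In particular,
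$$
({}^\sigma\eta)_v(-1)=\sigma(\eta_v(-1))=(-1)^{\wt}.
$$
At finite places, conjugation by $\sigma$ commutes with contragredients, twists and central characters. By strong multiplicity one,
$$
{}^\sigma\Pi\cong({}^\sigma\Pi)^\vee\otimes{}^\sigma\eta\qquad\text{and}\qquad\omega_{{}^\sigma\Pi}=({}^\sigma\eta)^n.
$$
Taking absolute values in the second identity shows that ${}^\sigma\Pi$ has weight $\wt$. Proposition~\ref{prop:sign}, applied to ${}^\sigma\Pi$, now gives a pole of $L^S(s,{}^\sigma\Pi,\wedge^2\otimes{}^\sigma\eta^{-1})$ at $s=1$. Theorem~\ref{thm:js}(iii) gives the Shalika model.
\end{proof}

\begin{rem}{\rm
In the same way, the second equivalence of Proposition~\ref{prop:sign} shows that a pole of the twisted symmetric square is preserved by $\autc$. This is \cite[Remark 5.7]{GR}, which is used there in the treatment of classical groups. The proposition also shows that $\eta_v(-1)$ is the same at all real places, which recovers the parity theorem of \cite{P} for these representations.
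}\end{rem}

\begin{rem}{\rm
At a complex place, both $\wedge^2\phi_v$ and $\Sym^2\phi_v$ contain $\eta^\circ_v$. So our argument, like that of \cite{GR}, does not treat totally imaginary fields.
}\end{rem}

\section{Arithmeticity of Flicker--Rallis periods on $\GL_n/E$}\label{sec:asai}

Let $E/F$ be a quadratic extension, with nontrivial automorphism $c$ and quadratic character $\omega_{E/F}$, and let $\xi\in\{1,\omega_{E/F}\}$. A cuspidal representation $\Pi$ of $\GL_n(\A_E)$ is called $\xi$-distinguished if $\omega_\Pi|_{\A^\times}=\xi^n$ and
$$
\int_{\A^\times\GL_n(F)\backslash\GL_n(\A)}\varphi(h)\,\xi(\det h)\,dh\neq0
$$
for some $\varphi\in\Pi$. Such a $\Pi$ is unitary. By Flicker and Zinoviev \cite{F,FZ}, a unitary $\Pi$ is $\xi$-distinguished exactly when the Asai $L$-function $L^S(s,\Pi,\As\otimes\xi)$ has a pole at $s=1$. The product of these two functions is $L^S(s,\Pi\times\Pi^c)$, and neither vanishes at $s=1$ \cite[Theorem 5.1]{S81}. Hence $\Pi$ is $\xi$-distinguished for some $\xi$ if and only if $\Pi^c\cong\Pi^\vee$.

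\begin{thm}[{cf.\ \cite[Theorem 6.3]{GR}}]\label{thm:asai}
Let $\Pi$ be cohomological, cuspidal and $\xi$-distinguished. Then ${}^\sigma\Pi$ is $\xi$-distinguished for all $\sigma\in\autc$ in each of the following cases:
\begin{enumerate}
\item $n$ is odd;
\item some real place $v$ of $F$ becomes complex in $E$;
\item $\Pi_u$ is square-integrable at some finite place $u$ of $F$ inert in $E$.
\end{enumerate}
\end{thm}

\begin{proof}
The relation $\Pi^c\cong\Pi^\vee$ passes to ${}^\sigma\Pi$, which is therefore $\xi'$-distinguished for some $\xi'\in\{1,\omega_{E/F}\}$. We must show that $\xi'=\xi$. Central characters give $\xi'^n=\xi^n$, which settles (1). In case (3), transporting a local functional by $\sigma^{-1}$ shows that $\Pi_u$ is distinguished by $\xi'_u$ as well as by $\xi_u$. A square-integrable representation cannot be distinguished by both $1$ and $\omega_{E_u/F_u}$ \cite{AKT}, so $\xi'=\xi$.

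In case (2), let $G$ be the quasi-split group $\U(n,n)$, with Siegel Levi subgroup $M={\rm Res}_{E/F}\GL_n$. Let $\tau=\Pi\otimes\chi$, where $\chi$ is a unitary Hecke character of $E$ extending $\xi$. Then $w_0\tau\cong(\tau^c)^\vee\cong\tau$. The $L$-function attached to induction from $\tau\otimes|\det|_E^{s/2}$ is $L^S(s,\Pi,\As\otimes\xi)$; see \cite{Go}. The theorems quoted in Section~\ref{sec:operators} hold for these data, with the same references. The proofs of Lemma~\ref{lem:cell} and Proposition~\ref{prop:key} then apply word for word, and show that $\As(\phi_v)$ contains $\xi_v$.

As $\Pi$ has weight $0$, Theorem~\ref{thm:clozel} gives $\phi_v=\bigoplus_i(z/|z|)^{\ell_i}$ with distinct $\ell_i\equiv n-1\pmod2$. Thus
$$
\As(\phi_v)=\bigoplus_i\sgn^{\ell_i}\ \oplus\ \bigoplus_{i<j}\rho_{\ell_i-\ell_j},
$$
and so $\xi_v=\sgn^{n-1}$. The same reasoning for ${}^\sigma\Pi$ gives $\xi'_v=\sgn^{n-1}$. Since $\omega_{E/F}$ is nontrivial at $v$, we conclude that $\xi'=\xi$.
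\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} U.~K. Anandavardhanan, A.~Kable and R.~Tandon, {\it Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{A} J.~Arthur, {\it Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. 84 (1989), 19--84.

\bibitem{AS1} M.~Asgari and F.~Shahidi, {\it Generic transfer for general spin groups}, Duke Math. J. 132 (2006).

\bibitem{AS2} M.~Asgari and F.~Shahidi, {\it Image of functoriality for general spin groups}, Manuscripta Math. 144 (2014).

\bibitem{C} L.~Clozel, {\it Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990.

\bibitem{CK} L.~Clozel and A.~Kret, {\it On the central value of Rankin $L$-functions for self-dual algebraic representations of linear groups over totally real fields}, arXiv:2306.05049.

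\bibitem{F} Y.~Flicker, {\it Twisted tensors and Euler products}, Bull. Soc. Math. France 116 (1988).

\bibitem{FZ} Y.~Flicker and D.~Zinoviev, {\it On poles of twisted tensor $L$-functions}, Proc. Japan Acad. Ser. A 71 (1995).

\bibitem{GR} W.~T. Gan and A.~Raghuram, {\it Arithmeticity for periods of automorphic forms}, arXiv:1207.4641.

\bibitem{Go} D.~Goldberg, {\it Some results on reducibility for unitary groups and local Asai $L$-functions}, J. Reine Angew. Math. 448 (1994).

\bibitem{GrR} H.~Grobner and A.~Raghuram, {\it On the arithmetic of Shalika models and the critical values of $L$-functions for $\GL_{2n}$}, with an appendix by W.~T. Gan, Amer. J. Math. 136 (2014).

\bibitem{HS} J.~Hundley and E.~Sayag, {\it Descent construction for GSpin groups}, Mem. Amer. Math. Soc. 243 (2016).

\bibitem{JS81} H.~Jacquet and J.~Shalika, {\it On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

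\bibitem{JS90} H.~Jacquet and J.~Shalika, {\it Exterior square $L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol.~II, Academic Press, 1990.

\bibitem{K} A.~W. Knapp, {\it Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem{L} R.~P. Langlands, {\it Euler products}, Yale Univ. Press, 1971.

\bibitem{LR} E.~Lapid and S.~Rallis, {\it On the nonnegativity of $L(\frac12,\pi)$ for ${\rm SO}_{2n+1}$}, Ann. of Math. 157 (2003), 891--917.

\bibitem{MW} C.~M{\oe}glin and J.-L. Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{P} S.~Patrikis, {\it On the sign of regular algebraic polarizable automorphic representations}, Math. Ann. 362 (2015); arXiv:1306.1242.

\bibitem{S81} F.~Shahidi, {\it On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{S97} F.~Shahidi, {\it On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997), no.~3.

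\bibitem{V79} D.~Vogan, {\it The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. 109 (1979).

\bibitem{V81} D.~Vogan, {\it Representations of real reductive Lie groups}, Birkh\"auser, 1981.

\bibitem{V84} D.~Vogan, {\it Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).

\bibitem{W} N.~Wallach, {\it Real reductive groups II}, Academic Press, 1992.

\bibitem{Weil} A.~Weil, {\it On a certain type of characters of the id\`ele-class group of an algebraic number-field}, Proc. Internat. Symp. on Algebraic Number Theory (Tokyo--Nikko, 1955).

\end{thebibliography}

\end{document}
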